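\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eop}{\mbox{}\hfill\rule{3mm}{3mm}}
\title{A Short Proof of Friedrich's Spinor Representation of Surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In the classical Weierstra{\ss} representation one obtains a minimal surface by integrating a closed 1-form that is quadratic in a harmonic spinor. Surfaces of arbitrary mean curvature $H$ arise in the same way once a potential is added to the Dirac operator (see [KS]). Friedrich [Fr, Theorem 1] put this into invariant form. On the universal covering of an oriented Riemannian surface, an isometric immersion into $\R^3$ with mean curvature $H$ amounts to a solution of
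\[ D(\varphi)=H\varphi \quad , \quad |\varphi|\equiv 1 , \tag{$*$} \]
and also to a unit spinor field satisfying
\[ \nabla_X\varphi=E(X)\cdot\varphi \quad , \quad E \mbox{ symmetric} \quad , \quad \Tr(E)=-H . \tag{$**$} \]

His proof consists of three separate arguments. An analysis of the half spinors $\varphi^{\pm}$ leads from $(*)$ to $(**)$. A curvature computation and the fundamental theorem of surface theory lead from $(**)$ to an immersion. The restriction of a parallel spinor of $\R^3$ leads back to $(*)$. The first two steps have since been shortened. The first can be read off from a formula of Ammann, Wei{\ss} and Witt for the Dirac operator on unit spinors [AWW, \S 2]. For the second, Bayard, Lawn and Roth integrate an explicit 1-form and then compute the second fundamental form of its primitive (see [BLR1], [BLR2]). For the third, these authors still identify the intrinsic spinor bundle with the restricted ambient one and use the spinorial Gau{\ss} formula (see [B\"a], [BLR2, \S 3]). This combination is the shortest earlier proof of the whole theorem that we know.

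In this note we replace the three arguments by a single one. A unit spinor $\varphi$ is a quaternionic basis of the spinor bundle. Hence, if $J$ is the rotation by $\pi/2$, there is a quaternion-valued bilinear form $T$ with
\[ JY\cdot\nabla_X\varphi=\varphi\,T(X,Y) . \]
The components of $T$ are those of $\nabla\varphi$. Its skew-symmetric part gives $D(\varphi)$. Its imaginary part is half the covariant derivative of the 1-form that we want to integrate. It follows that all three conditions of the theorem make the same statement:
\[ \im T \mbox{ \it is symmetric.} \]
The computation consists of one product of two quaternions and one application of the Leibniz rule. Beyond the definition of the spinor bundle we use only the covering $S^3\to SO(3)$ and the exactness of closed 1-forms on a simply connected surface. No half spinors, curvature, holomorphic structures or ambient spinors occur, and neither the fundamental theorem nor the spinorial Gau{\ss} formula is needed.

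The ingredients have predecessors. The splitting (3) below is that of [AWW], and our form $\xi$ plays the role of the forms in [Fr, \S 4], [BLR1], [BLR2]. Kamberov, Pedit and Pinkall [KPP] observed, for deformations of a given immersion, that such a form is closed exactly when a certain quaternion is real. An intrinsic version based on holomorphic spin bundles appears in [PP] and [CKPPS]. Closest in method is a lemma of Moroianu and Semmelmann [MS, Lemma 2.1] on 3-manifolds. They attach a frame to a unit spinor by right multiplication, differentiate the defining equation, and find that generalized Killing spinors correspond to divergence-free frames. The equivalence of a.) and c.) in Proposition 3 is the counterpart of that lemma for surfaces. Our contribution is the reduction of the entire theorem, in all directions and including the value of the mean curvature, to the one form $T$.

\section{The Spinor Bundle of a Surface as a Quaternionic Line Bundle.}

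Let $(M^2,g)$ be an oriented Riemannian surface with a spin structure. We write $\{e_1,e_2\}$ for a local oriented orthonormal frame, so that $Je_1=e_2$ and $Je_2=-e_1$. We identify $\R^3$ with the imaginary quaternions $\im\HH$.

We recall the definition of the spinor bundle $S$ (see [LM]). The Clifford algebra of the Euclidean plane is $\HH$, and the spinor module is $\HH$ acting on itself from the left. It is the usual module $\mathbb{C}^2$, with complex scalars acting from the right. In a local spin frame a spinor field is thus an $\HH$-valued function, its length is the quaternionic norm, and
\[ e_1\cdot\varphi=i\varphi \quad , \quad e_2\cdot\varphi=j\varphi \quad , \quad \nabla_X\varphi=X(\varphi)+\tfrac12\, g(\nabla_Xe_1,e_2)\,k\varphi . \]
The Dirac operator is $D(\varphi)=e_1\cdot\nabla_{e_1}\varphi+e_2\cdot\nabla_{e_2}\varphi$. Changes of the spin frame act from the left, so spinor fields can be multiplied from the right by functions $q:M^2\to\HH$. We have $X\cdot(\varphi q)=(X\cdot\varphi)q$ and the Leibniz rules
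\[ \nabla_X(\varphi q)=(\nabla_X\varphi)q+\varphi\,X(q) \quad , \quad \nabla_X(Y\cdot\varphi)=(\nabla_XY)\cdot\varphi+Y\cdot\nabla_X\varphi . \]

Suppose that $|\varphi|\equiv1$. Every spinor is then of the form $\varphi q$ for exactly one $q\in\HH$. We can therefore define $\HH$-valued 1-forms $c$ and $\xi=c\circ J$ by
\begin{equation}
X\cdot\varphi=\varphi\,c(X) \quad , \quad JX\cdot\varphi=\varphi\,\xi(X) .
\end{equation}
In a spin frame
\[ c(e_1)=\bar\varphi\,i\,\varphi \quad , \quad c(e_2)=\bar\varphi\,j\,\varphi \quad , \quad N:=c(e_1)c(e_2)=\bar\varphi\,k\,\varphi . \]
These three quaternions form an orthonormal basis of $\R^3$ and multiply like $i,j,k$. Thus $\xi$ embeds each tangent plane isometrically into $\R^3$, with oriented unit normal $\xi(e_1)\times\xi(e_2)=N$. The multiplication table can be written as
\begin{equation}
\xi(Y)\,c(Z)=-g(Z,JY)-g(Z,Y)N \quad , \quad \xi(Y)\,N=c(Y) .
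\end{equation}

{\bf Proposition 1:} {\it Let $M^2$ be simply connected. Every $\R^3$-valued 1-form that is isometric on each tangent plane is the form $\xi$ of a unit spinor field, and this field is unique up to sign.}

{\bf Proof:} An isometric linear map $\xi:T_mM^2\to\R^3$ is the same thing as a rotation, namely the one taking $i,j$ to $-\xi(e_2),\xi(e_1)$. For the form of a unit spinor this rotation is $x\mapsto\bar\varphi x\varphi$. So in a spin frame $\varphi\mapsto\xi$ is the standard double covering $S^3\to SO(3)$. The bundle of unit spinors is therefore a double covering of the bundle of isometric linear maps, with fibres $\{\pm\varphi\}$. A section of the latter over a simply connected surface has exactly two lifts. \eop

\section{The Bilinear Form of a Spinor of Length One.}

Let $\varphi$ be any spinor field with $|\varphi|\equiv1$, and write $\nabla_X\varphi=\varphi\,a(X)$. Since $2\re a(X)=X(|\varphi|^2)=0$, there are a unique endomorphism $E$ of $T(M^2)$ and a unique real 1-form $\beta$ such that
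\begin{equation}
a(X)=c(EX)+\beta(X)N \quad , \quad \mbox{i.e.} \quad \nabla_X\varphi=E(X)\cdot\varphi+\beta(X)\,\varphi N .
\end{equation}
We put $T(X,Y)=\xi(Y)\,a(X)$, so that $JY\cdot\nabla_X\varphi=\varphi\,T(X,Y)$. As usual, $(\nabla_X\xi)(Y)$ stands for $X(\xi(Y))-\xi(\nabla_XY)$.

{\bf Proposition 2:}
\begin{itemize}
\item[a.)] $T(X,Y)=-g(EX,JY)+\beta(X)\,c(Y)-g(EX,Y)\,N$.
\item[b.)] $D(\varphi)=\varphi\,\{T(e_2,e_1)-T(e_1,e_2)\}$.
\item[c.)] $(\nabla_X\xi)(Y)=2\im T(X,Y)$.
\end{itemize}

{\bf Proof:} Part a.) follows from (2) and (3). Part b.) is the definition of $D$, because $Je_1=e_2$ and $Je_2=-e_1$. For c.) we apply $\nabla_X$ to the equation $JY\cdot\varphi=\varphi\,\xi(Y)$. As $J$ is parallel, this gives
\begin{equation}
\xi(\nabla_XY)+\xi(Y)\,a(X)=a(X)\,\xi(Y)+X(\xi(Y)) .
\end{equation}
Both $a(X)$ and $\xi(Y)$ are imaginary, so $a(X)\xi(Y)=\overline{T(X,Y)}$, and c.) follows. \eop

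{\bf Proposition 3:} {\it For a spinor field of length one the following are equivalent:
\begin{itemize}
\item[a.)] $\nabla_X\varphi=E(X)\cdot\varphi$ for a symmetric endomorphism $E$.
\item[b.)] $D(\varphi)=h\varphi$ for a real-valued function $h$.
\item[c.)] $d\xi=0$.
\end{itemize}
If they hold, then $h=-\Tr(E)$ and $(\nabla_X\xi)(Y)=-2g(EX,Y)\,N$.}

{\bf Proof:} By the part of Proposition 2 with the same letter, each condition says that $\im T$ is symmetric. For b.) this is immediate. For c.) it follows from $d\xi(X,Y)=(\nabla_X\xi)(Y)-(\nabla_Y\xi)(X)$. For a.) note that $c(e_1),c(e_2),N$ are linearly independent. Hence
\[ \im T(X,Y)=\beta(X)\,c(Y)-g(EX,Y)\,N \]
is symmetric if and only if $E$ is symmetric and $\beta(e_1)c(e_2)=\beta(e_2)c(e_1)$, and the last equation means $\beta=0$. The formula for $\nabla\xi$ is now Proposition 2 c.). Finally,
\[ h=\re\{T(e_2,e_1)-T(e_1,e_2)\}=-g(Ee_2,e_2)-g(Ee_1,e_1) . \]
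\eop

\section{The Correspondence between Spinors and Immersions into $\R^3$.}

For an immersion $f$ with oriented unit normal $N$, the second fundamental form is $\mathrm{II}(X,Y)=\langle(\nabla_Xdf)(Y),N\rangle$. The mean curvature is half its trace with respect to the induced metric. To pass to the opposite sign convention, replace $f$ by $-f$. We can now prove Friedrich's theorem.

{\bf Theorem 1:} {\it Let $H$ be a smooth real function on a connected, oriented Riemannian surface $(M^2,g)$. Lift $g$, $H$ and a spin structure to the universal covering $\tilde M^2$. Then the following objects on $\tilde M^2$ are in bijection:
\begin{enumerate}
\item isometric immersions $f:\tilde M^2\to\R^3$ with mean curvature $H$, up to translation;
\item spinor fields $\varphi$ with $D(\varphi)=H\varphi$ and $|\varphi|\equiv1$, up to sign;
\item pairs $(\varphi,E)$ with $E$ symmetric, $\Tr(E)=-H$, $\nabla_X\varphi=E(X)\cdot\varphi$ and $|\varphi|\equiv1$, up to the sign of $\varphi$.
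\end{enumerate}
Corresponding objects are related by}
\[ JX\cdot\varphi=\varphi\,df(X) \quad , \quad dN=df\circ 2E . \]

{\bf Proof:} The bijection between 2.\ and 3.\ is contained in Proposition 3, since $\varphi$ determines $E$.

Let $\varphi$ be as in 2. By Proposition 3 the form $\xi$ is closed, so $\xi=df$ for a map $f:\tilde M^2\to\R^3$ that is unique up to translation. This map is an isometric immersion with normal $N$. Proposition 3 also gives $\mathrm{II}(X,Y)=-2g(EX,Y)$. Thus $dN=df\circ2E$, and the mean curvature is $-\Tr(E)=H$.

Conversely, let $f$ be as in 1. By Proposition 1 there is a unit spinor field with $\xi=df$, unique up to sign. As $df$ is closed, Proposition 3 yields $D(\varphi)=h\varphi$ for a real function $h$. The preceding paragraph, applied to $h$, shows that $h$ is the mean curvature of $f$. Hence $h=H$. Both constructions are defined by the equation $\xi=df$, so they are inverse to each other. \eop

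In 3.\ the condition $|\varphi|\equiv1$ is only a normalization of a non-trivial solution. Clifford multiplication by a vector is skew-symmetric, so every solution has constant length. Moreover, (1) shows that replacing $\varphi$ by $\varphi u$, for a constant unit quaternion $u$, replaces $f$ by the rotated immersion $\bar ufu$.

A solution on $M^2$ itself lifts to $\tilde M^2$ and so defines an immersion. The bijection also tells us which immersions arise in this way (compare [AWW, \S 2.4]).

{\bf Corollary:} {\it An immersion $f$ as in Theorem 1 comes from a solution of $(*)$ on $M^2$, for some spin structure, if and only if $df$ is invariant under the deck transformations.}

{\bf Proof:} If $\varphi$ is defined on $M^2$, then so is $\xi=df$. Conversely, let $df$ be invariant. For each deck transformation $\gamma$, Proposition 1 gives $\gamma^*\varphi=\varepsilon(\gamma)\varphi$ with a sign $\varepsilon(\gamma)$, and $\varepsilon$ is a homomorphism. Multiply the action of $\gamma$ on the lifted spin structure by $\varepsilon(\gamma)$. The quotient by this new action is a spin structure on $M^2$, and $\varphi$ descends to its spinor bundle. \eop

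The same computation proves the conformal version [Fr, Theorem 2], without the transformation law of the Dirac operator.

{\bf Theorem 2:} {\it Let $\varphi$ be a nowhere vanishing solution of $D(\varphi)=\lambda\varphi$ on $(M^2,g)$, where $\lambda$ is a real number or a real function. Then $(\tilde M^2,|\varphi|^4g)$ has an isometric immersion into $\R^3$ with mean curvature $\lambda/|\varphi|^2$.}

{\bf Proof:} Define $c,\xi,N,a,T$ by the same equations as before. The first three are those of $\varphi/|\varphi|$. Proposition 2 b.) and (4) remain valid, but now $X(|\varphi|^2)=|\varphi|^2\{a(X)+\overline{a(X)}\}$. For $\omega=|\varphi|^2\xi$ we obtain
\[ (\nabla_X\omega)(Y)=|\varphi|^2\{\xi(Y)\,a(X)+\overline{a(X)}\,\xi(Y)\}=2|\varphi|^2\im T(X,Y) . \]
Since $T(e_2,e_1)-T(e_1,e_2)=\lambda$ is real, $\omega$ is closed. Its primitive $f$ on $\tilde M^2$ is an immersion with metric $|\varphi|^4g$ and normal $N$. From $\xi(JY)=N\xi(Y)$ we get
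\[ T(e_1,e_1)+T(e_2,e_2)=N\{T(e_2,e_1)-T(e_1,e_2)\}=\lambda N . \]
So the $g$-trace of II is $2|\varphi|^2\lambda$, and the mean curvature is $\lambda/|\varphi|^2$. \eop

{\bf Remark 1:} The statement in [Fr] does not specify the domain of the spinor fields. For a correspondence in both directions it has to be $\tilde M^2$. For example, take the flat torus $\R^2/\Z^2$ and $H\equiv\frac12$. The universal covering can be immersed as a cylinder of radius one. On the torus, however, the eigenvalues of $D$ are $\pm2\pi|n+\delta|$ with $n\in\Z^2$, where $\delta\in\{0,\frac12\}^2$ describes the spin structure. None of them equals $\frac12$.

{\bf Remark 2:} Although we have not used ambient spinors, the correspondence is the one of [Fr]. On the restricted spinor bundle $\tilde M^2\times\HH$ of an immersion $f$, a vector $X$ acts by left multiplication with $df(X)$. The spinor field of [Fr, Proposition 2] is $\varphi^*=\frac{1}{\sqrt2}(1-N)u$ with a constant unit quaternion $u$. Since $df(JX)(1-N)=-(1-N)\,df(X)$, its form is $\xi=-\bar u\,df\,u$. Thus $\varphi^*$ corresponds to $-f$ up to a rotation. The sign appears because [Fr, \S 2] uses the opposite convention for the mean curvature.

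\end{document}
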